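# Existence of fields and complete selection rules for branes in interacting Maxwell theories on compact manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Alvarez and Olive showed that a closed brane can source a free Maxwell field on a compact space-time only if it is homologous to a cycle in the boundary. We replace this necessary condition by a necessary and sufficient one, for a class of theories that includes Chern-Simons interactions, magnetic branes, open branes and self-dual fields. The metric may be Riemannian, or Lorentzian with a time function; neither a Cauchy surface nor any restriction on topology is required. We prove that every solution of the metric-independent Bianchi identities can be deformed into a smooth solution of the full Maxwell equations once the metric is scaled up sufficiently. For free fields no scaling is needed, and the electric fluxes left undetermined by Gauss' law take all real values. Without a time function the converse of the Alvarez-Olive rule is false. In eleven dimensions the complete rule is undecidable: any recursively enumerable set occurs as the set of permitted wrapping numbers of a membrane in a suitable space-time.

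## 1. Introduction

The supergravity limits of string and M-theory contain antisymmetric tensor fields whose sources are branes. In the simplest case a $p$-brane with world-volume $w$ drives a $(p+2)$-form $F$ through

$$dF=0,\qquad d(h*F)=q\,\mu(w).\tag{1.1}$$

Here $*$ is the Hodge dual of a background metric, $h$ is a positive function, and $\mu(w)$ is the closed form Poincaré dual to $w$. Alvarez and Olive [2003] studied (1.1) on a compact $m$-dimensional space-time $\mathcal M$ with boundary $\mathcal B$. They found a selection rule: a closed world-volume must be homologous to a cycle in $\mathcal B$. They also observed that nothing in their argument quantises the electric flux through cycles of $\mathcal B$ that do not bound in $\mathcal M$.

These conclusions rest on Stokes' theorem, which can forbid a solution but cannot supply one. Moreover (1.1) omits several features of supergravity, which those authors listed as open problems. Among them are world-volumes with boundary, magnetic sources, self-dual fields, and Chern-Simons terms such as the one in

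$$dF=0,\qquad d*F=\mu(w)-\tfrac12F\wedge F\qquad(m=11,\ p=2).\tag{1.2}$$

We admit all of these and ask:

(1) which brane configurations are actually the sources of solutions;

(2) which fluxes can accompany them;

(3) what has to be assumed about the metric;

(4) whether the resulting rule can be computed, as that of Alvarez and Olive can.

The equations divide into Bianchi identities, which do not involve the metric, and a duality relation, which does. Our main result, proved in sections 3 to 5, is that **on a sufficiently large space-time with boundary the duality relation imposes no further topological restriction**. This holds for every Riemannian metric and for every Lorentzian metric with a time function, after multiplication by a large constant.

Section 6 applies the result to free fields, where no scaling is needed, and shows by example that the causal hypothesis cannot be dropped. Section 7 gives the exact rule in the presence of Chern-Simons terms and five-branes. Section 8 answers the fourth question in the negative. A linear estimate is deferred to the Appendix.

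The separation of duality from the Bianchi identities is taken from [Cremmer, Julia, Lü and Pope 1998]. Tadpole conditions are familiar as necessary conditions [Sethi, Vafa and Witten 1996], and deformation classes of solutions of the Bianchi identities underlie the flux quantisation of [Fiorenza, Sati and Schreiber 2023]. The closest existence result is that of Sati and Schreiber [2023; 2026, Theorem 3.4], who extend data obeying the Gauss laws on a Cauchy surface to a germ of a solution along that surface. Ettinger [2010] solved (1.2) without branes, globally for small data on $\mathbb R^{3+1}$ times a compact manifold. Such methods do not reach the space-times on which the Alvarez-Olive rule has content, because in a product of space with a time interval every closed cycle can be slid to the boundary. For free fields the Riemannian case is essentially classical Hodge theory [Schwarz 1995, Shonkwiler 2009], and globally hyperbolic space-times with timelike boundary are treated in [Drago, Ginoux and Murro 2023; Janssen, Nava and Rejzner 2026]. Perturbation about large volume is a standard device, used for example in [Andreas and Garcia-Fernandez 2012].

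## 2. Fields, currents and space-times

Throughout, $\mathcal M$ is compact, connected and oriented, with smooth non-empty boundary $\mathcal B$. Forms are smooth up to the boundary unless stated otherwise. As in the work of Alvarez and Olive, no boundary condition is placed on the field strengths.

A metric $g$ will be called *admissible* if it is Riemannian, or if it has signature $(-+\dots+)$ and there is a smooth function $t$ with $dt$ everywhere timelike. The second alternative does not restrict the topology. Indeed $\mathcal M$ carries a function $t$ without critical points, obtained from a Morse function on its double by moving the critical points out of $\mathcal M$. For any Riemannian $g_0$, the metric $g_0-2\,dt\otimes dt/|dt|^2_{g_0}$ is then admissible.

A theory consists of a finite ordered list of forms $X^i$ of degrees $n_i$, each designated a *field* or a *current*. They obey Bianchi identities

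$$dX^i=P^i(X^1,\dots,X^{i-1}),\tag{2.1}$$

where $P^i$ is a wedge polynomial of form degree $n_i+1$ with constant coefficients. We assume the following.

(a) The relation $dP^i=0$ follows algebraically from the earlier identities, so that (2.1) defines a free differential algebra in the sense of Sullivan [1977].

(b) Fields have degrees between $2$ and $m-2$, and currents have degree at least $3$.

(c) In the identity for a field, no term is a constant multiple of a single field. In the identity for a current, every term has at least two factors, one of which is a current.

Assemble the fields of degree $n$ into an $n$-form with values in a vector space $V_n$. All the fields together then form a section $\mathcal F$ of $\bigoplus_n\Lambda^n\otimes V_n$. The remaining equation is the duality relation

$$\star\mathcal F=\mathcal F,\qquad \star=S\,*,\qquad \star^2=1.\tag{2.2}$$

The invertible maps $S:V_n\to V_{m-n}$ may depend smoothly on position, and so describe background scalars.

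A list satisfying (2.1) will be called a *formal solution*. If it also satisfies (2.2) it is a *solution*.

The first example is

$$dJ=0,\qquad dF=0,\qquad dG=J+\kappa F^k,\qquad G=h*F,\tag{2.3}$$

with $0\le p\le m-4$. Either $\kappa=0$, which is (1.1), or else $p$ is even, $k\ge2$ and $m+1=(k+1)(p+2)$. The second example is the eleven-dimensional system

$$dJ_5=0,\quad dF=J_5,\quad dJ_8=F\wedge J_5,\quad dG=J_8-\tfrac12F\wedge F,\quad G=*F.\tag{2.4}$$

Here $J_5$ describes five-branes. The current $J_8$ describes membranes, which may end on them, together with the membrane charge they carry; compare [Kalkkinen and Stelle 2002]. A self-dual field is included by letting $S$ map a one-dimensional $V_{m/2}$ to itself.

A world-volume $w$ may be any relative cycle, so it may end on $\mathcal B$. Since the interactions multiply fields together, we take $\mu(w)$ to be a smooth closed form supported in a thin neighbourhood of $w$. Its class $[\mu(w)]\in H^{m-p-1}(\mathcal M;\mathbb R)$ is the Poincaré-Lefschetz dual of $[w]\in H_{p+1}(\mathcal M,\mathcal B;\mathbb R)$.

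## 3. Deformations of formal solutions

In a free theory one moves within a topological sector by adding exact forms to the fields. We need the nonlinear version of this operation, which is the usual homotopy of Sullivan's theory.

A *potential* $C$ is a section of $\bigoplus_n\Lambda^{n-1}\otimes V_n$. Thus it assigns an $(n_i-1)$-form $C^i$ to each field. Put $C^i=0$ for the currents. Given any list $X_0$, define $X_\tau$ for $0\le\tau\le1$ by

$$\partial_\tau X^i_\tau=dC^i+\sum_{j<i}C^j\wedge(\partial_jP^i)(X_\tau),\tag{3.1}$$

where $\partial_j$ is the left derivative with respect to $X^j$. The system is triangular, so successive integration gives

$$X_1^i=dC^i+\omega^i(C).\tag{3.2}$$

Here $\omega^i(C)$ is a wedge polynomial in the components of $X_0$ and in those $C^j$ and $dC^j$ with $j<i$.

If $X_0$ is a formal solution, so is each $X_\tau$. To see this, put $\hat X^i=X^i_\tau+d\tau\wedge C^i$ on $\mathcal M\times[0,1]$. Equation (3.1) says that $d\hat X^i-P^i(\hat X)$ has no $d\tau$ component. If the earlier identities hold for $\hat X$, this form is closed, by (a). It is therefore independent of $\tau$, and it vanishes at $\tau=0$. Induction on $i$ completes the argument.

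We call $X_1$ the *deformation of $X_0$ by $C$*. It preserves the following data.

- A closed field, one with $P^i=0$, keeps its de Rham class.
- A closed current is unchanged as a form.
- Where all the currents vanish initially they remain zero, because by (c) every term in (3.1) for a current contains an earlier current. So no new branes appear.
- The lists $X_0$ and $X_1$ are the ends of a formal solution on $\mathcal M\times[0,1]$. They therefore have the same class in the non-abelian de Rham cohomology of [Fiorenza, Sati and Schreiber 2023], and any quantisation law imposed on that class is respected.

Our task is to choose $C$ so that $X_1$ satisfies (2.2).

## 4. Imposing duality by an exact correction

We first solve the linear version of the problem. Given a section $\omega$ of $\bigoplus_n\Lambda^n\otimes V_n$, not necessarily closed, we seek a potential $C$ such that $\omega+dC$ satisfies (2.2).

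Embed $\mathcal M$ in its double $\mathcal N$, which is closed and connected. Give $\mathcal N$ an auxiliary Riemannian metric, specified in the Appendix, with connection $\nabla$ and Sobolev norms $\|\cdot\|_s$. Extend $t$ smoothly to $\mathcal N$, taking $t=0$ in the Riemannian case, and define

$$[u]_{s,\gamma}=\|e^{-\gamma t}\nabla^su\|_0 .$$

The letters $a$ and $b$ denote constants which may depend on $s$ and may change from line to line. Only $b$ is allowed to depend on $\gamma$.

Let $\delta=\pm*d\,*$ be the codifferential of $g$, and let

$$D=d+S\delta S^{-1}$$

act on forms of all degrees with values in $V=\bigoplus_nV_n$. For admissible $g$, the Appendix constructs a linear operator $U$ on smooth $V$-valued forms over $\mathcal N$ such that $DUf=f$ on $\mathcal M$ and

$$\|Uf\|_s\le a\|f\|_s,\qquad [Uf]_{s,\gamma}\le\frac a\gamma[f]_{s,\gamma}+b\|f\|_{s-1}.\tag{4.1}$$

These hold for every integer $s\ge1$ and all $\gamma$ exceeding some $\gamma_s$.

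Let $f$ be a section of $\bigoplus_n\Lambda^n\otimes V_n$. Taking the components of $DUf=f$ in this bundle gives

$$f=d\alpha+\star\,d\beta\qquad\text{on }\mathcal M.$$

The potential $\alpha$ consists of the components of $Uf$ in $\Lambda^{n-1}\otimes V_n$. The potential $\beta$ is obtained by applying $\pm*S^{-1}$ to the components in $\Lambda^{n+1}\otimes V_n$. Extend this bundle map smoothly to $\mathcal N$ and set $Rf=\beta-\alpha$. Then $R$ also obeys (4.1), and

$$f+dRf=d\beta+\star\,d\beta\tag{4.2}$$

satisfies (2.2) on $\mathcal M$, since $\star^2=1$.

This is not yet enough for the nonlinear problem. The form $\omega(C)$ contains $dC$, and in Lorentzian signature $R$ does not restore the lost derivative. However $d\omega(C)$ contains no second derivatives of $C$, because $d^2=0$, and we can exploit this.

Hodge theory for the auxiliary metric gives

$$\omega=dT\omega+Td\omega+\Pi\omega ,$$

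where $T$ is a pseudodifferential operator of order $-1$ and $\Pi$ is the harmonic projection. Both act on each component $\omega^i$ separately. Define

$$K\omega=-T\omega+R(Td\omega+\Pi\omega).\tag{4.3}$$

Then $\omega+dK\omega=f+dRf$ with $f=Td\omega+\Pi\omega$. Hence

$$\star(\omega+dK\omega)=\omega+dK\omega\quad\text{on }\mathcal M,\tag{4.4}$$

$$\|K\omega\|_s\le a\big(\|\omega\|_{s-1}+\|d\omega\|_{s-1}\big).\tag{4.5}$$

We shall also need a weighted estimate. The operator $e^{-\gamma t}Te^{\gamma t}-T$ has order $-2$, so $[Tu]_{s,\gamma}\le a[u]_{s-1,\gamma}+b\|u\|_{s-2}$. Combining this with (4.1) gives

$$[(K\omega)^i]_{s,\gamma}\le a[\omega^i]_{s-1,\gamma}+\frac a\gamma[d\omega]_{s-1,\gamma}+b\big(\|\omega\|_{s-2}+\|d\omega\|_{s-2}\big).\tag{4.6}$$

Notice that the first term on the right involves only the $i$-th component.

## 5. The existence theorem

Let $X_0$ be a formal solution on $\mathcal M$. Extend its components smoothly to $\mathcal N$ in any way; the extension need not satisfy (2.1). By (3.2) and (4.4), a smooth potential with $C=K\omega(C)$ deforms $X_0$ into a solution on $\mathcal M$.

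If no $P^i$ contains a field, then $\omega(C)$ does not depend on $C$, and the problem is already solved. In general we replace $g$ by $\lambda^2g$, with $\lambda\ge1$ constant, and show that the interactions become small.

Assign weights

$$u_i=n_i-\tfrac32\ \ \text{for a field},\qquad u_i=n_i-\tfrac{11}4\ \ \text{for a current},\tag{5.1}$$

and put $x^i=\lambda^{-u_i}X^i$ and $c^i=\lambda^{-u_i}C^i$. Scaling the metric multiplies $*$ on $n$-forms by $\lambda^{m-2n}$. The weights of fields of degrees $m-n$ and $n$ also differ by $m-2n$. So the duality relation for $X$ in the metric $\lambda^2g$ is exactly the duality relation for $x$ in the metric $g$.

Now consider a monomial in $P^i$ with $k$ field factors and $l$ current factors. Its total degree is $n_i+1$, so its total weight falls short of $u_i$ by

$$\tfrac32k+\tfrac{11}4l-\tfrac52\ \ \text{if }X^i\text{ is a field},\qquad \tfrac32k+\tfrac{11}4l-\tfrac{15}4\ \ \text{if }X^i\text{ is a current}.$$

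By (c), each of these numbers is at least $\frac14$. By (b), each $u_i$ is at least $\frac14$ too. Thus every coefficient in the rescaled Bianchi identities is $O(\lambda^{-1/4})$, and so is $x_0$. The rescaled version of (3.2) is therefore

$$x_1=dc+\omega_\lambda(c),$$

where $\omega_\lambda(c)$ is a wedge polynomial in $X_0$, $c$ and $dc$ whose coefficients are all $O(\lambda^{-1/4})$. From now on we retain only its field components.

Put $s_0=m+3$. The Sobolev space of order $s_0-1$ is an algebra, and $d\omega_\lambda(c)$ is a polynomial in $X_0$, $dX_0$, $c$ and $dc$. Consequently $\omega_\lambda$ and $d\omega_\lambda$ map the ball $\|c\|_{s_0}\le1$ into that space, with norms and Lipschitz constants $O(\lambda^{-1/4})$. By (4.5), $K\omega_\lambda$ is a contraction of the ball for all $\lambda$ beyond some $\lambda_0$. The smooth iterates

$$c_0=0,\qquad c_{\nu+1}=K\omega_\lambda(c_\nu)\tag{5.2}$$

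converge in the norm $\|\cdot\|_{s_0}$ to a fixed point.

It remains to prove that the fixed point is smooth, without enlarging $\lambda_0$. Let $s>m+3$, and suppose inductively that $\|c_\nu\|_{s-1}$ is bounded in $\nu$. Then $\omega_\lambda(c_\nu)$ and $d\omega_\lambda(c_\nu)$ are bounded in the norm $\|\cdot\|_{s-2}$.

Apply $\nabla^{s-1}$ to either of them and expand by the Leibniz rule. In each term, at most one factor receives more than $(s-1)/2$ derivatives. The others are uniformly bounded by Sobolev's theorem, since $(s-1)/2+m/2<s-2$. Hence the term is bounded in $L^2$, unless all $s-1$ derivatives fall on a single factor $dc^j_\nu$. In that case it is pointwise at most $a|\nabla^sc^j_\nu|$.

Write $y^i_\nu=[c^i_\nu]_{s,\gamma}$, and recall that $\omega^i$ involves only the potentials with $j<i$. Then (4.6) gives

$$y^i_{\nu+1}\le a\sum_{j<i}y^j_\nu+\frac a\gamma\sum_jy^j_\nu+b,\tag{5.3}$$

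with constants independent of $\nu$. As $\gamma\to\infty$, the non-negative matrix on the right tends to a strictly triangular one. Its spectral radius is therefore less than one for some finite $\gamma>\gamma_s$, and for this $\gamma$ the $y^i_\nu$ are bounded. So $\|c_\nu\|_s$ is bounded. By induction the limit lies in every Sobolev space, and we have proved the following.

> **Existence theorem.** *Let $g$ be an admissible metric on $\mathcal M$, and let the theory satisfy (a), (b) and (c). For every formal solution $X_0$ there is a $\lambda_0$ such that, for each $\lambda\ge\lambda_0$, some smooth potential deforms $X_0$ into a smooth solution of (2.1) and (2.2) on all of $\mathcal M$ for the metric $\lambda^2g$. If no $P^i$ contains a field, this holds for $g$ itself.*

Conversely, every solution is a formal solution. The Bianchi identities therefore contain all the selection rules that persist at large scale.

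## 6. Free fields and their boundary fluxes

Consider a free field with closed magnetic and electric currents,

$$dF=J_M,\qquad dG=J_E,\qquad G=h*F.\tag{6.1}$$

A formal solution is simply a choice of primitives $F_0$ and $G_0$ of the currents, and a deformation adds exact forms to them. The theorem therefore gives the following rule.

> *For every admissible metric and every positive $h$, equations (6.1) have a solution if and only if the electric and magnetic world-volumes vanish in $H_*(\mathcal M,\mathcal B;\mathbb R)$. The classes of $F-F_0$ and $G-G_0$ can then be prescribed arbitrarily and independently.*

The same holds for a self-dual field, with one current and one class.

For a closed world-volume, the exact sequence of relative homology turns the condition into the statement that $w$ is homologous over $\mathbb R$ to a cycle in $\mathcal B$. So the rule of Alvarez and Olive, read with real coefficients, is sufficient as well as necessary. This remains true for their $\delta$-function currents. If $w=\partial\Gamma$ modulo $\mathcal B$ for a real chain $\Gamma$, take $G_0$ to be $\pm q$ times the distribution dual to $\Gamma$. The operator $K$ extends to distributions, as shown in the Appendix, and (4.4) supplies a solution in the interior of $\mathcal M$.

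We can now determine the boundary fluxes. Suppose the currents vanish near $\mathcal B$. Integration of $G$ then defines a linear functional $\Phi_E$ on $H_{m-p-2}(\mathcal B;\mathbb R)$. Gauss' law fixes it on the kernel of

$$i_*:H_{m-p-2}(\mathcal B;\mathbb R)\to H_{m-p-2}(\mathcal M;\mathbb R),$$

where it equals the enclosed charge. By de Rham's theorem, any functional vanishing on that kernel is given by a closed form on $\mathcal M$, and we may add this form to $G_0$. Hence *every* functional compatible with Gauss' law is the electric flux of a solution, whatever the magnetic fluxes. The unquantised dyonic fluxes envisaged by Alvarez and Olive all occur.

A hypothesis on the metric is indispensable. Take $\mathcal M=[0,1]\times S^1\times T^{m-2}$, with coordinates $z^+$, $z^-$ and $y^1,\dots,y^{m-2}$ on the three factors. Let $h=1$ and

$$g=-2\,dz^+dz^-+\sum_j(dy^j)^2.$$

This metric has closed null curves. Let $w=w_1-w_2$, where $w_1$ and $w_2$ are parallel tori along $y^1,\dots,y^{p+1}$ at different interior values of $z^+$. Then $w$ is a boundary, so it passes the topological test.

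Choose $\chi(z^+)$ with compact support in $(0,1)$, equal to $1$ on the support of $\mu(w_1)$ and to $0$ on that of $\mu(w_2)$. Put $A=\chi\,dy^1\wedge\dots\wedge dy^{p+1}$. Since $dz^+$ is null,

$$*dA=d\tilde A,\qquad \tilde A=\pm\chi\,dy^{p+2}\wedge\dots\wedge dy^{m-2}.$$

A solution of (1.1) would then give

$$q=\pm\int_{\mathcal M}A\wedge d*F=\pm\int_{\mathcal M}F\wedge*dA=\pm\int_{\mathcal M}F\wedge d\tilde A=0 .$$

So for $q\neq0$ there is no solution, and scaling the metric does not help.

## 7. Chern-Simons terms and five-branes

Now take (2.3) with $\kappa\ne0$ and $J=q\mu(w)$. Let $\Phi\in H^{p+2}(\mathcal M;\mathbb R)$ specify the magnetic fluxes. A formal solution with $[F]=\Phi$ exists exactly when

$$q\,[\mu(w)]+\kappa\,\Phi^k=0\qquad\text{in }H^{m-p-1}(\mathcal M;\mathbb R).\tag{7.1}$$

Deformations change neither $J$ nor $\Phi$, so we obtain the following alternative.

> *If (7.1) fails, no metric admits a solution with source $w$ and magnetic class $\Phi$. If (7.1) holds, every admissible metric admits such a solution at all sufficiently large scales.*

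A brane forbidden in the free theory can thus be permitted, because the magnetic flux absorbs its charge.

The electric fluxes are again unrestricted. Fix a formal solution $(F_0,G_*)$. For any solution with $F=F_0+dC$, the form

$$G-G_*-k\kappa\int_0^1C\wedge(F_0+\tau\,dC)^{k-1}\,d\tau\tag{7.2}$$

is closed. Its class is the Page flux of the configuration relative to $(F_0,G_*)$, and as usual it depends on the potential [Marolf 2000]. Apply the theorem to $(F_0,G_*+\eta)$, where $\eta$ is any closed form. By (3.1), the form (7.2) is then $\eta$ plus an exact form. Every class in $H^{m-p-2}(\mathcal M;\mathbb R)$ is therefore attained at sufficiently large scale.

For the system (2.4), equation (3.1) shows that a deformation fixes $J_5$ and changes $J_8$ by $C\wedge J_5$. This is the membrane charge that the three-form potential induces on the five-branes. Call two membrane currents equivalent if they differ in this way. Then, for an admissible metric:

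> *The current $J_5$ and some current equivalent to $J_8$ are the sources of a solution at each sufficiently large scale if and only if $J_5$ has a primitive $F_0$ for which $J_8-\frac12F_0\wedge F_0$ is exact.*

Indeed the condition says precisely that $J_5$ and $J_8$ belong to a formal solution, so it is sufficient. It is necessary because a solution with membrane current $J_8+C\wedge J_5$ can be deformed by $-C$.

## 8. The set of permitted membranes

In the free theory the permitted homology classes form a subgroup, found by linear algebra. We now show how different the answer becomes when (7.1) is combined with flux quantisation.

Consider (1.2), in units where $F$ has integer periods. By section 7, a membrane is permitted at large scale exactly when

$$[\mu(w)]=\tfrac12\Phi^2\qquad\text{for some integral class }\Phi.\tag{8.1}$$

Our space-times will be stably parallelisable. The gravitational shift of the flux lattice [Witten 1997] and the curvature contribution to the tadpole then vanish in cohomology.

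We shall encode Diophantine equations in (8.1). Quadratic equations were encoded in topological problems by Čadek, Krčál, Matoušek, Vokřínek and Wagner [2014]. Hilbert's tenth problem has appeared in other questions of string and field theory [Cvetič, García-Etxebarria and Halverson 2011; Tachikawa 2022].

Let $\Sigma$ be a recursively enumerable set of natural numbers. By the theorem of Davis, Putnam, Robinson and Matiyasevich [Davis 1973], there is an integer polynomial in $n$ and some further unknowns which has an integer zero exactly when $n\in\Sigma$. By introducing a new unknown for each product, replace it by a system of equations of degree at most two in $n,z_3,\dots,z_r$. Substitute $z_2$ for $n$, and make each equation homogeneous of degree two by inserting powers of $z_1$. Call the resulting quadratic forms $Q_3,\dots,Q_e$, and put $Q_1=z_1^2$ and $Q_2=z_1z_2$. Then

$$n\in\Sigma\iff\big(Q_1(z),\dots,Q_e(z)\big)=(1,n,0,\dots,0)\ \text{ for some }z\in\mathbb Z^r,\tag{8.2}$$

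since an overall change of sign arranges that $z_1=1$. Write $Q_j(z)=\sum_lz_lL_{jl}(z)$ with integer linear forms $L_{jl}$.

Let $Y$ be the connected sum of $r$ copies of $S^4\times S^4$, and let $Z_0$ be the connected sum of $e$ copies of $Y\times S^3$. This closed eleven-manifold is simply connected and stably parallelisable. A class $\Phi\in H^4(Z_0;\mathbb Z)$ is specified by arbitrary integer periods $x_{jl}$ and $y_{jl}$ on the $l$-th pair of spheres in the $j$-th copy of $Y$. The periods on the copies of $Y$ identify $H^8(Z_0;\mathbb Z)$ with $\mathbb Z^e$, and

$$\big(\tfrac12\Phi^2\big)_j=\sum_lx_{jl}\,y_{jl}.$$

We wish to impose the linear relations

$$x_{jl}=x_{1l},\qquad y_{jl}=L_{jl}(x_{11},\dots,x_{1r}).\tag{8.3}$$

Each says that $\Phi$ vanishes on an integer combination of the four-spheres. By general position, these combinations are represented by disjoint embedded four-spheres. Their normal bundles are stably trivial and have rank $7>4$, so they are trivial. Perform surgery on them, with framings chosen to keep the result $Z_1$ stably parallelisable [Kervaire and Milnor 1963, sections 5 and 6].

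The twelve-dimensional trace $W$ of the surgeries is obtained, up to homotopy, from $Z_0$ by attaching five-cells along these spheres. It is also obtained from $Z_1$ by attaching seven-cells. By the first description, $H^4(W;\mathbb Z)$ is the sublattice (8.3) and $H^8(W;\mathbb Z)=H^8(Z_0;\mathbb Z)$. By the second, restriction from $W$ to $Z_1$ is an isomorphism in degrees $4$ and $8$. Restrictions respect cup products, so with $z_l=x_{1l}$ we have

$$H^4(Z_1;\mathbb Z)=\mathbb Z^r,\qquad H^8(Z_1;\mathbb Z)=\mathbb Z^e,\qquad \tfrac12\Phi^2=\big(Q_1(z),\dots,Q_e(z)\big).\tag{8.4}$$

Remove an open ball from $Z_1$ to obtain $\mathcal M$. This leaves (8.4) unchanged. Let $w_1$ and $w_2$ be three-cycles, avoiding the ball, that are Poincaré dual to the first two basis vectors of $\mathbb Z^e$. Comparison of (8.1), (8.2) and (8.4) proves the following.

> *For every recursively enumerable set $\Sigma$ there is a compact, stably parallelisable eleven-manifold with boundary $S^{10}$, containing closed three-cycles $w_1$ and $w_2$, such that the membrane $w_1+nw_2$, with $n\ge0$, is permitted if and only if $n\in\Sigma$.*

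No other sets can arise in this way, since the solutions of (8.1) can always be enumerated. There is thus a space-time on which $w_1+nw_2$ is permitted exactly when $n$ is prime. There is also a single space-time on which no algorithm decides which membranes are permitted. On both, the free rule would allow only classes that are trivial over $\mathbb R$, because $H_3(S^{10})=0$.

## 9. Discussion

The classification of charges and fluxes by topology normally uses the Bianchi identities alone. We have shown that on a large admissible space-time with boundary nothing is lost by doing so, since every class it lists contains a solution. The boundary is essential. On a closed Riemannian manifold, for example, a source-free field is harmonic, so its magnetic fluxes determine its electric ones.

The result has the following limitations.

1) For interacting fields we have proved existence only beyond a scale $\lambda_0$, which depends on the formal solution and hence on the charges and the thickness of the branes. Large scale is the regime in which supergravity is used, but we do not know whether obstructions appear below $\lambda_0$.

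2) The metric and the scalars are backgrounds, and no equations of motion or causal conditions are imposed on the branes. In these respects the setting is that of Alvarez and Olive.

3) Fields are free at the boundary. Boundary conditions such as those of a perfect conductor would lead to different rules.

4) Field strengths of degree one and mass terms are excluded by (b) and (c), and the scaling argument of section 5 does not cover them.

5) Differential forms do not detect torsion. A quantum theory may impose further conditions on torsion classes.

## 10. Appendix

We construct the operator $U$ of (4.1). The operator $D$ differs from $d+\delta$ by a term of order zero. Its principal symbol is $\sigma(\xi)=\xi\wedge{}-\iota_{\xi^\sharp}$, and

$$\sigma(\xi)\sigma(\xi')+\sigma(\xi')\sigma(\xi)=-2g(\xi,\xi').$$

Fix a Euclidean inner product on $V$. Brackets $(\ ,\ )$ and daggers refer to the $L^2$ product on $\mathcal N$.

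*Riemannian metrics.* Extend $g$ to $\mathcal N$ and use it as the auxiliary metric. Extend the term of order zero arbitrarily. Then $D$ is elliptic on $\mathcal N$, and $\ker D^\dagger$ has a finite basis of smooth forms $\zeta_j$.

The operator $DD^\dagger$ has the principal part of the scalar Laplacian. By the unique continuation theorem of Aronszajn [1957], an element of its kernel that vanishes on an open set vanishes on the connected manifold $\mathcal N$. The $\zeta_j$ therefore remain linearly independent on $\mathcal N\setminus\mathcal M$, and we can choose smooth forms $\eta_j$ supported there with $(\eta_j,\zeta_l)=\delta_{jl}$.

Let $Uf$ be the solution, orthogonal to $\ker D$, of

$$Du=f-\sum_j(f,\zeta_j)\,\eta_j .$$

Then $DUf=f$ on $\mathcal M$. Elliptic regularity gives $\|Uf\|_s\le a\|f\|_{s-1}$ for all real $s$. This implies (4.1), and also extends $U$ to distributions.

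*Lorentzian metrics.* We use the method of symmetric positive systems [Friedrichs 1958], adding an absorbing term outside $\mathcal M$.

Extend $g$ and $S$ to a neighbourhood of $\mathcal M$ on which $dt$ remains timelike. Choose a smooth function $\varphi$ supported in this neighbourhood, with $0\le\varphi\le1$ and $\varphi=1$ near $\mathcal M$. Let $e^0$ be the unit covector along $dt$. Take the auxiliary metric to equal $g+2e^0\otimes e^0$ on the support of $\varphi$.

With respect to this metric, $\sigma(e^0)$ is symmetric and has square one. If $\xi$ is orthogonal to $e^0$, then $\sigma(\xi)$ is antisymmetric and anticommutes with $\sigma(e^0)$. So $\sigma(e^0)\sigma(\xi)$ is symmetric for every $\xi$, and

$$\sigma(dt)^{-1}D=A^\mu\nabla_\mu+E_0,\qquad (A^\mu)^\dagger=A^\mu,\qquad A^\mu\partial_\mu t=1 .$$

On the whole of $\mathcal N$ define

$$L=\varphi^2A^\mu\nabla_\mu+\varphi E+1-\varphi^2,\qquad E=\varphi E_0.\tag{10.1}$$

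Near $\mathcal M$ this equals $\sigma(dt)^{-1}D$.

For a smooth form $u$ and an integer $s\ge0$, put $v=e^{-\gamma t}\nabla^su$. The Leibniz rule gives

$$e^{-\gamma t}\nabla^sLu=\varphi^2(A^\mu\nabla_\mu v+\gamma v)+(1-\varphi^2)v+\varphi E'v+e^{-\gamma t}E''u.\tag{10.2}$$

Here $E'$ is a bundle endomorphism independent of $\gamma$, and $E''$ is a differential operator of order at most $s-1$, absent when $s=0$. The factor $\varphi$ in front of $E'$ is present because $\nabla\varphi^2=2\varphi\nabla\varphi$. It is what allows one operator $L$ to serve for all $s$.

Pair (10.2) with $v$. By symmetry of $A^\mu$,

$$(\varphi^2A^\mu\nabla_\mu v,v)=-\tfrac12\big(\nabla_\mu(\varphi^2A^\mu)v,v\big),$$

which is at most $a\|\varphi v\|_0\|v\|_0$ in absolute value. Hence

$$(\gamma-1)\|\varphi v\|_0^2+\|v\|_0^2\le\big|(e^{-\gamma t}\nabla^sLu,v)\big|+a\|\varphi v\|_0\|v\|_0+b\|u\|_{s-1}\|v\|_0 .$$

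For $\gamma$ beyond some $\gamma_s$, it follows that

$$\frac\gamma2\|\varphi v\|_0^2+\frac12\|v\|_0^2\le\big|(e^{-\gamma t}\nabla^sLu,v)\big|+b\|u\|_{s-1}^2,\tag{10.3}$$

with the last term absent when $s=0$. Fixing one value of $\gamma$ for each $s$ and using induction on $s$, we obtain

$$\|u\|_s\le a\|Lu\|_s.\tag{10.4}$$

To see that $L$ is onto, consider $L_\epsilon=L+\epsilon\nabla^\dagger\nabla$ with $\epsilon>0$. The extra term contributes to the pairing at least

$$\epsilon\|\nabla v\|_0^2-\epsilon b\big(\|\nabla v\|_0+\|v\|_0+\|u\|_{s-1}\big)\|v\|_0\ \ge\ -\epsilon b\big(\|v\|_0^2+\|u\|_{s-1}^2\big),$$

again without $\|u\|_{s-1}$ when $s=0$. So for each $s$, the estimate (10.4) holds for $L_\epsilon$ uniformly in sufficiently small $\epsilon$. The operator $L_\epsilon$ is elliptic, of index zero and injective, so it is bijective on smooth forms. For smooth $f$, the forms $L_\epsilon^{-1}f$ are bounded in each Sobolev norm as $\epsilon\to0$. A subsequence therefore converges to a smooth solution of $Lu=f$, which is unique by (10.4).

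Finally, choose a smooth function $\psi$ equal to $1$ on $\mathcal M$ and supported where $\varphi=1$. Define

$$f'=\psi\,\sigma(dt)^{-1}f,\qquad u=L^{-1}f',\qquad Uf=\varphi u .$$

Then $DUf=f$ on $\mathcal M$, and (10.4) gives the first estimate in (4.1). Since $\varphi=1$ on the support of $f'$, the pairing in (10.3) is at most $[f']_{s,\gamma}\|\varphi v\|_0$. Therefore

$$\|\varphi v\|_0\le\frac2\gamma[f']_{s,\gamma}+b\|u\|_{s-1}.$$

Commuting $\nabla^s$ past $\varphi$ and past $\psi\,\sigma(dt)^{-1}$ produces only terms of lower order, which (10.4) bounds by $b\|f\|_{s-1}$. This proves the second estimate in (4.1).

The adjoint $L^\dagger$ again has the form (10.1), with $A^\mu$ and $t$ replaced by $-A^\mu$ and $-t$ and with a different smooth $E$. It too has a continuous inverse on smooth forms. By transposition, $L^{-1}$ extends to distributions, and so do $U$ and $K$.
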